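\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\supp}{{\mathrm{Supp}}}
\newcommand{\C}{{\mathcal{C}}}

\begin{document}

\title{The minimum distance of the subfield codes of a family of MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical family of cyclic MDS codes has quaternary subfield codes with parameters $[4^h+1,4^h+1-2^h,d]$, which support $3$-designs. Tang, Wang and Ding proved that $d\geq 3$, and known results on twisted tensor product codes give $d\geq h+3$ for $h\geq 4$. This paper shows that $d$ grows almost exponentially:
$$
(1-o(1))\frac{h}{\log_{3/2}h}\leq \log_2 d\leq \frac{2h}{3}+1 .
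$$
For even $h$ the upper bound is lowered to $h/2+1$. The exact value of $d$ is determined for $h\leq 6$, which gives a $[1025,993,10]$ code and a $[4097,4033,14]$ code. Bounds of the same shape are proved over every field $\gf(r)$ with $r\geq 3$.
\end{abstract}

\section{Introduction}

A linear code $\C$ over $\gf(q)$ has parameters $[n,k,d]$ if it is a subspace of $\gf(q)^n$ of dimension $k$ whose nonzero vectors have least Hamming weight $d$. Its dual is written $\C^\perp$. Codes with $d=n-k+1$ are called maximum distance separable (MDS). If $\gf(r)$ is a subfield of $\gf(q)$, then applying the trace $\tr_{q/r}$ to each coordinate of each codeword produces the \emph{subfield code} $\C^{(r)}$.

Tang, Wang and Ding \cite{TWD} studied the quaternary subfield codes of certain cyclic MDS codes of length $4^h+1$. Their main theorem states that these codes and their duals have parameters
$$
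[4^h+1,\ 4^h+1-2^h,\ d\geq 3] \quad\mbox{and}\quad \left[4^h+1,\ 2^h,\ d^\perp\geq 2(4^h+2)/3\right].
$$
They also showed that both families support $3$-designs. Their examples have $d=3,4,5,8$ for $h=1,2,3,4$.

As explained in Section \ref{sec-family}, these codes are the case $r=4$ of the $r$-ary twisted tensor product codes of length $r^h+1$ \cite{Betten,GP}. From this point of view, the work of Couvreur and Duursma \cite{CD} shows that the bound on $d^\perp$ is an equality. Much less is known about $d$. Giuzzi and Pepe \cite{GP} proved that $d\geq h+2$, with equality when $h<r$. For $h\geq r$, Durante, Longobardi and Pepe \cite{DLP} obtained $d\geq h+3$. Linear dependencies on general Segre--Veronese varieties were recently studied with Schur products in \cite{LL}. We know of no earlier lower bound on $d$ that grows faster than linearly in $h$.

The present paper deals with the range $h\geq r$, which for $r=4$ contains all but three of the codes. The main result is that, for every fixed $r\geq 3$,
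$$
d\geq \exp\left(c_r\,\frac{h}{\log h}\right)
$$
for some $c_r>0$ and all large $h$. Since $d$ is at most exponential in $h$, this gives $\log d=h^{1-o(1)}$. We also construct codewords of weight $2r^{h/r}$ when $r$ divides $h$, prove that $d=2h$ for $h\in\{r,r+1\}$, and prove that $d=14$ for $(r,h)=(4,6)$. The consequences for the quaternary codes are collected in Theorem \ref{thm-quaternary}. We have not been able to remove the factor $\log h$ from the lower bound.

\section{A family of quaternary cyclic codes and twisted tensor product codes}\label{sec-family}

Write $U_n$ for the group of $n$-th roots of unity. Let $q=4^h$ and let $\beta$ generate $U_{q+1}$. For $1\leq u\leq q/2$, the cyclic code $\C_u$ of length $q+1$ over $\gf(q)$ with zeros $\beta^u,\ldots,\beta^{q+1-u}$ is MDS. The quaternary code of interest is $\C_{(q+4)/4}^{(4)}$. By \cite[Sections IV and VI]{TWD}, its zeros are the $\beta^e$ with $e$ in
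\begin{equation}\label{eqn-E}
E=\left\{\frac{q+2}{3}+\sum_{i=0}^{h-1}\epsilon_i4^i:\ \epsilon_i\in\{0,1\}\right\}.
\end{equation}

We work in a more general setting. From now on, $r\geq 3$ is a prime power, $q=r^h$, and $K$ is an algebraic closure of $\gf(r)$. For a finite nonempty set $X\subset K$, let $K^X$ be the algebra of all functions from $X$ to $K$. For subspaces $A$ and $B$ of $K^X$, the \emph{product} $AB$ is the span of the functions $fg$ with $f\in A$ and $g\in B$. The \emph{support} $\supp(A)$ is the set of points at which some member of $A$ is nonzero.

Let $x\in K^X$ be the function $u\mapsto u$, and put
$$
x_i=x^{r^i},\qquad V_i=\langle 1,x_i\rangle,\qquad W_j=V_0V_1\cdots V_{j-1},\qquad W_0=\langle 1\rangle .
$$
Each $x_i$ is injective. The space $W_j$ is spanned by the $x^e$ with $e=\sum_{i<j}\epsilon_ir^i$ and $\epsilon_i\in\{0,1\}$, and $W_j\subseteq W_{j+1}$. The map $\sigma(f)=f^r$ is a semilinear ring automorphism of $K^X$. It preserves the dimension and the support of every subspace, and
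\begin{equation}\label{eqn-split}
W_{i+j}=W_i\,\sigma^i(W_j).
\end{equation}

We call $X$ \emph{$h$-dependent} if $W_h\neq K^X$. This means that some nonzero $c\in K^X$ satisfies
\begin{equation}\label{eqn-check}
\sum_{u\in X}c(u)f(u)=0\quad\mbox{for all } f\in W_h .
\end{equation}
An $h$-dependent set is \emph{minimal} if no proper subset is $h$-dependent. For a minimal set, every nonzero solution $c$ of (\ref{eqn-check}) is nowhere zero. Hence $c$ is unique up to a scalar, and $\dim W_h=|X|-1$. Define
$$
d(r,h)=\min\{|X|:\ X\subseteq U_{q+1}\mbox{ is $h$-dependent}\}.
$$

\begin{lemma}\label{lem-identify}
The minimum distance of $\C_{(q+4)/4}^{(4)}$ is $d(4,h)$.
\end{lemma}

\begin{proof}
The code consists of the functions $c:U_{q+1}\to\gf(4)$ with $\sum_u c(u)u^e=0$ for all $e\in E$. Its span over $K$ is the cyclic code over $K$ with the same zeros, and extending scalars does not change the minimum distance. By (\ref{eqn-E}), multiplication by $x^{(q+2)/3}$ maps this span onto the solution space of (\ref{eqn-check}) for $X=U_{q+1}$.
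\end{proof}

\begin{lemma}\label{lem-moebius}
Let $\gamma$ be a linear fractional transformation over $K$ with no pole in $X$. Then $X$ is $h$-dependent if and only if $\gamma(X)$ is. In particular, $d(r,h)\leq |X|$ for every $h$-dependent set $X\subseteq\gf(q)$.
\end{lemma}

\begin{proof}
If $\gamma(x)=(a_1x+a_2)/(a_3x+a_4)$, then $\langle 1,\gamma(x)^{r^i}\rangle=(a_3x+a_4)^{-r^i}V_i$. So $\gamma$ only multiplies $W_h$ by a nowhere-zero function. For the last claim, take $\gamma(x)=(x-\theta^q)/(x-\theta)$ with $\theta\in\gf(q^2)\setminus\gf(q)$. This map sends $\gf(q)$ into $U_{q+1}$.
\end{proof}

The last map takes $\PG(1,q)$ onto $U_{q+1}$. Thus $d(r,h)$ is also the least number of linearly dependent vectors among
$$
(y,z)\otimes(y^r,z^r)\otimes\cdots\otimes(y^{r^{h-1}},z^{r^{h-1}}),\qquad (y:z)\in\PG(1,q).
$$
These vectors are the columns of a parity-check matrix of the twisted tensor product code \cite{GP,DLP}. That code is defined over $\gf(r)$ and has parameters $[r^h+1,\ r^h+1-2^h,\ d(r,h)]$.

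\section{A nearly exponential lower bound on $d(r,h)$}\label{sec-lower}

For a nonzero subspace $A$ of $K^X$, define its \emph{density} by
$$
\rho(A)=\max\left\{\frac{\dim A'}{|\supp(A')|}:\ 0\neq A'\subseteq A\right\},
$$
where $A'$ runs over subspaces. We first show that dependence keeps the density of $W_i$ small for $i\leq h/2$. We then show that this density increases quickly with $i$ when $X$ is small.

\begin{lemma}\label{lem-half}
If $X$ is a minimal $h$-dependent set and $2i\leq h$, then $\rho(W_i)\leq 1/2$.
\end{lemma}

\begin{proof}
Let $A\subseteq W_i$ be a nonzero subspace with support $Y$. The space $\sigma^i(A)$ has the same dimension and support. By (\ref{eqn-split}), $A\,\sigma^i(A)\subseteq W_{2i}\subseteq W_h$. So $A$ and $\sigma^i(A)$ are orthogonal under the form
$$
(f,g)\mapsto\sum_{u\in Y}c(u)f(u)g(u),
$$
where $c$ is a nonzero solution of (\ref{eqn-check}). As $c$ is nowhere zero, this form is nondegenerate on $K^Y$. Hence $2\dim A\leq |Y|$.
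\end{proof}

The next lemma is a linear form of Pl\"unnecke's inequality. The argument is that of Petridis \cite{Petridis}; versions for fields and algebras appear in \cite{Lecouvey,BL}. We include the proof because $K^X$ has zero divisors.

\begin{lemma}\label{lem-petridis}
Let $A\neq 0$ and $B$ be subspaces of $K^X$, and put $\kappa=\dim(AB)/\dim A$. Suppose that $\dim(A'B)\geq\kappa\dim A'$ for every subspace $A'\subseteq A$. Then $\dim(AB^m)\leq\kappa^m\dim A$ for all $m\geq 1$.
\end{lemma}

\begin{proof}
We show that every subspace $D$ satisfies
\begin{equation}\label{eqn-petridis}
\dim(ABD)\leq\kappa\dim(AD).
\end{equation}
The lemma follows by taking $D=\langle 1\rangle,B,\ldots,B^{m-1}$.

Let $g_1,\ldots,g_s$ be a basis of $D$. Put $D_0=0$, $D_j=\langle g_1,\ldots,g_j\rangle$ and
$$
A_j=\{f\in A:\ fg_j\in AD_{j-1}\}.
$$
Multiplication by $g_j$ maps $A$ onto $AD_j/AD_{j-1}$ with kernel $A_j$. It also maps $AB$ onto $ABD_j/ABD_{j-1}$, and the kernel of this map contains $A_jB$. Therefore
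\begin{align*}
\dim(ABD_j)-\dim(ABD_{j-1})&\leq\dim(AB)-\dim(A_jB)\\
&\leq\kappa(\dim A-\dim A_j)\\
&=\kappa\left(\dim(AD_j)-\dim(AD_{j-1})\right).
\end{align*}
Summing over $j$ gives (\ref{eqn-petridis}).
\end{proof}

\begin{lemma}\label{lem-growth}
Let $A\neq 0$ and $B$ be subspaces of $K^X$ with $B^m=K^X$. Then
$$
\rho(AB)\geq\rho(A)^{1-1/m}.
$$
\end{lemma}

\begin{proof}
Put $\rho=\rho(A)$, and choose $0\neq A_1\subseteq A$ with $\dim A_1=\rho\,|\supp(A_1)|$. Among the nonzero subspaces of $A_1$, choose $A_2$ with $\kappa=\dim(A_2B)/\dim A_2$ as small as possible. The space $A_2B^m=A_2K^X$ consists of all functions that vanish outside $\supp(A_2)$. By Lemma \ref{lem-petridis} and the definition of $\rho$,
$$
|\supp(A_2)|=\dim(A_2B^m)\leq\kappa^m\dim A_2\leq\kappa^m\rho\,|\supp(A_2)| .
$$
Thus $\kappa\geq\rho^{-1/m}$. The minimality of $\kappa$ now gives
$$
\dim(A_1B)\geq\kappa\dim A_1\geq\rho^{1-1/m}|\supp(A_1)| .
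$$
Since $A_1B\subseteq AB$ and $\supp(A_1B)\subseteq\supp(A_1)$, the lemma follows.
\end{proof}

Iterating an inequality of this kind is the method of Lev, Muzychuk and Pinchasi \cite{LMP} for additive bases of abelian groups. Here the Frobenius map supplies the factors to which it applies, and this leads to our first main result.

\begin{theorem}\label{thm-lower}
Put $\tau=(r-1)/(r-2)$. Let $k$ and $\ell$ be positive integers with
$$
\tau^\ell>k\log_2r\quad\mbox{and}\quad h\geq 2k\ell .
$$
Then every $h$-dependent subset of $K$ has more than $r^k$ elements. In particular, for fixed $r$ and $h\to\infty$,
$$
\log_r d(r,h)\geq(1-o(1))\frac{h}{2\log_\tau h}.
$$
\end{theorem}

\begin{proof}
Suppose that $X$ is a minimal $h$-dependent set with $N=|X|\leq r^k$. Every integer $e$ with $0\leq e<r^k$ is a sum of $r-1$ integers of the form $\sum_{i<k}\epsilon_ir^i$ with $\epsilon_i\in\{0,1\}$. So $W_k^{\,r-1}$ contains $x^e$ for all such $e$, and Lagrange interpolation gives $W_k^{\,r-1}=K^X$. Since $\sigma$ is an automorphism, the space $B_j=\sigma^{jk}(W_k)$ also satisfies $B_j^{\,r-1}=K^X$.

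By (\ref{eqn-split}) we have $W_{(j+1)k}=W_{jk}B_j$. Lemma \ref{lem-growth} with $m=r-1$ then yields
$$
\rho(W_{(j+1)k})\geq\rho(W_{jk})^{1/\tau}\qquad(j\geq 0).
$$
As $\rho(W_0)=1/N$ and $\log_2N\leq k\log_2r<\tau^\ell$, we obtain
$$
\rho(W_{k\ell})\geq N^{-1/\tau^{\ell}}>\frac12 .
$$
This contradicts Lemma \ref{lem-half}. For the asymptotic statement, take $\ell=\lfloor\log_\tau(h\log_2r)\rfloor+1$ and $k=\lfloor h/(2\ell)\rfloor$.
\end{proof}

Theorem \ref{thm-lower} does not require $X$ to lie in $U_{q+1}$. It therefore bounds the minimum distance of any cyclic code over $\gf(r)$, of any length coprime to $r$, whose defining set contains a translate of $\{\sum_{i<h}\epsilon_ir^i:\epsilon_i\in\{0,1\}\}$.

\section{Upper bounds on $d(r,h)$}\label{sec-upper}

In this section we construct small dependent sets. The first construction is the usual minimum weight codeword of a generalized Reed--Muller code.

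\begin{lemma}\label{lem-RM}
Write $h+1=a(r-1)+b$ with $0\leq b\leq r-2$. Then $d(r,h)\leq(b+1)r^a$.
\end{lemma}

\begin{proof}
Identify $\gf(q)$ with $\gf(r)^h$. Each $x_i$ is a linear form in the coordinates $y_1,\ldots,y_h$, so each member of $W_h$ is a polynomial of total degree at most $h$. Since $h(r-1)\geq h+1$, there is a set $X=S_1\times\cdots\times S_h$ of size $(b+1)r^a$ with $\sum_i(|S_i|-1)=h+1$.

For $y\in S_i$ put $c_i(y)=\prod_{s\in S_i\setminus\{y\}}(y-s)^{-1}$. Then $\sum_{y\in S_i}c_i(y)y^e=0$ for $0\leq e<|S_i|-1$. A monomial of degree at most $h$ has degree less than $|S_i|-1$ in some $y_i$. Hence $c=\prod_ic_i(y_i)$ satisfies (\ref{eqn-check}), and Lemma \ref{lem-moebius} applies.
\end{proof}

The exponent $h/(r-1)$ in Lemma \ref{lem-RM} is not the best possible. The next construction was suggested by the fact that $p-1$ linear bases of $\gf(p)^n$ need not form an additive basis \cite{ALM}.

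\begin{lemma}\label{lem-cosets}
If $h=rm$, then $d(r,h)\leq 2r^m$.
\end{lemma}

\begin{proof}
Put $L=\gf(r^m)$, and let $\tr$ be the trace from $\gf(q)$ to $L$. The space $W_h$ is spanned by the functions $f_t=\prod_{i<h}(x_i+t_i)$ with $t\in K^h$. For $y\in L$ and $\alpha\in\gf(q)$,
$$
f_t(y+\alpha)=\prod_{i=0}^{m-1}\prod_{j=0}^{r-1}\left(y^{r^i}+\alpha^{r^{i+jm}}+t_{i+jm}\right).
$$
Expanding gives terms $y^e$ with $e=\sum_{i<m}e_ir^i$ and $0\leq e_i\leq r$.

The sum $\sum_{y\in L}y^e$ is $-1$ if $e$ is a positive multiple of $r^m-1$, and is $0$ otherwise. As $r\geq 3$, we have $e<2(r^m-1)$, so only $e=r^m-1$ contributes. Reducing modulo $r$ repeatedly shows that this forces $e_i=r-1$ for all $i$. Consequently,
$$
\sum_{y\in L}f_t(y+\alpha)=-\prod_{i=0}^{m-1}\left(\tr(\alpha)^{r^i}+\sum_{j=0}^{r-1}t_{i+jm}\right),
$$
which depends on $\alpha$ only through $\tr(\alpha)$.

The kernel of $\tr$ has dimension $r-1\geq 2$ over $L$, so it contains some $\alpha\notin L$. The function equal to $1$ on $L$ and to $-1$ on $L+\alpha$ then satisfies (\ref{eqn-check}). Now apply Lemma \ref{lem-moebius}.
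\end{proof}

\begin{lemma}\label{lem-binary}
If $m\geq 3$ is odd, then $d(4,2m)\leq 2^{m+1}-2$.
\end{lemma}

\begin{proof}
Put $G=\gf(2^m)^*$. Since $(4^m-1)/3>2^m-1$, some cube $\alpha$ in $\gf(4^m)^*$ lies outside $G$. Let $X=G\cup\alpha G$, which is a subset of $\gf(4^m)\subset\gf(q)$. On $X$ we have $x_{i+m}=x_i$. So $W_{2m}$ is spanned by the $x^e$ with $e=\sum_{i<m}e_i4^i$ and $0\leq e_i\leq 2$. For such $e$,
$$
\sum_{u\in X}u^e=(1+\alpha^e)\sum_{y\in G}y^e ,
$$
and the last sum vanishes unless $2^m-1$ divides $e$.

Assume that it does. As $m$ is odd, $e\equiv\sum_{j<m}e_j'2^j\pmod{2^m-1}$ for a rearrangement $(e_j')$ of $(e_i)$. The right side must equal $0$, $2^m-1$ or $2(2^m-1)$. In these three cases all the $e'_j$ equal $0$, $1$ or $2$, respectively. Hence $e$ is a multiple of $(4^m-1)/3$, and $\alpha^e=1$. Thus $c=1$ satisfies (\ref{eqn-check}), and Lemma \ref{lem-moebius} applies.
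\end{proof}

\begin{lemma}\label{lem-circles}
We have $d(r,r+1)\leq 2r+2$.
\end{lemma}

\begin{proof}
Let $e^+$ and $e^-$ be the sums of the $r^i$ with $0\leq i\leq r$ over even $i$ and over odd $i$, respectively. Put $M=|e^+-e^-|$. If $r$ is even, then $M=(q+1)/(r+1)$ and $U_M\subset U_{q+1}$. If $r$ is odd, then $M=(q-1)/(r+1)$ and $U_M\subset\gf(q)$. In both cases $M>r+1$. Also, $r+1$ divides $M$, because $r\equiv-1\pmod{r+1}$.

Choose $\alpha\in U_M\setminus U_{r+1}$ and let $X=U_{r+1}\cup\alpha U_{r+1}$. Define $c(u)=u^{-e^-}$ on $U_{r+1}$ and $c(u)=-u^{-e^-}$ on $\alpha U_{r+1}$. For $e=\sum_{i=0}^r\epsilon_ir^i$ with $\epsilon_i\in\{0,1\}$,
$$
\sum_{u\in X}c(u)u^e=\left(1-\alpha^{e-e^-}\right)\sum_{y\in U_{r+1}}y^{e-e^-}.
$$
The last sum vanishes unless $r+1$ divides $e-e^-$. Now
$$
e-e^-\equiv\sum_{i\ \mathrm{even}}\epsilon_i+\sum_{i\ \mathrm{odd}}(1-\epsilon_i)\pmod{r+1},
$$
and the right side lies between $0$ and $r+1$. It is divisible by $r+1$ only if $e\in\{e^-,e^+\}$, and then $\alpha^{e-e^-}=1$. So $X$ is $(r+1)$-dependent. This proves the lemma for even $r$, and Lemma \ref{lem-moebius} completes the proof for odd $r$.
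\end{proof}

\section{The exact value of $d(r,h)$ for small $h$}\label{sec-exact}

Theorem \ref{thm-lower} is weak for small $h$, so we now follow the growth of $W_j$ one step at a time. For $y\in K^X$, write $P_w(y)=\langle 1,y,\ldots,y^{w-1}\rangle$. The next two lemmas are known properties of generalized Reed--Solomon codes (compare \cite{MZ}). We prove them in the form we need.

\begin{lemma}\label{lem-vosper}
Let $y\in K^X$ be injective. Let $A\subseteq K^X$ be a subspace of dimension $w\geq 1$ containing no function whose support is a single point. Then $\dim(A+yA)\geq w+1$. If equality holds, then $A=fP_w(y)$ for some $f\in K^X$.
\end{lemma}

\begin{proof}
If $yA\subseteq A$, then multiplication by $y$ has an eigenvector in $A$. Since $y$ is injective, that eigenvector is supported at one point, which is excluded. This proves the inequality.

For the case of equality we use induction on $w$, the case $w=1$ being trivial. If $w\geq 2$, then $A'=\{f\in A:yf\in A\}$ has dimension $w-1$, and $A'+yA'\subseteq A$. The inequality applied to $A'$ shows that $A'+yA'=A$. By induction $A'=fP_{w-1}(y)$, and so $A=fP_w(y)$.
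\end{proof}

\begin{lemma}\label{lem-grs}
Let $y,z\in K^X$ be injective, let $f,g\in K^X$ be nowhere zero, and let $2\leq w\leq|X|-2$. If $fP_w(y)=gP_w(z)$, then $z=\gamma(y)$ for some linear fractional transformation $\gamma$.
\end{lemma}

\begin{proof}
Let $S\subset X$ have $w-2$ elements. The members of the common space that vanish on $S$ form the subspace $f_S\langle 1,y\rangle=g_S\langle 1,z\rangle$, where
$$
f_S=f\prod_{s\in S}(y-y(s)),\qquad g_S=g\prod_{s\in S}(z-z(s)).
$$
Neither $f_S$ nor $g_S$ vanishes outside $S$. Writing $g_Sz$ and $g_S$ in terms of $f_S$ and $f_Sy$, we get $z=\gamma_S(y)$ on $X\setminus S$ for a linear fractional transformation $\gamma_S$.

If $S'$ is obtained from $S$ by exchanging one point, then $\gamma_S$ and $\gamma_{S'}$ agree at $|X|-w+1\geq 3$ points and hence are equal. So $\gamma_S$ does not depend on $S$. Every point of $X$ lies outside some $S$, and the lemma follows.
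\end{proof}

Our second main result carries the exact value $d(r,h)=h+2$, known for $h<r$, two steps further.

\begin{theorem}\label{thm-2h}
If $h\geq r$, then every $h$-dependent subset of $K$ has at least $2h$ elements. Moreover, $d(r,h)=2h$ for $h\in\{r,r+1\}$.
\end{theorem}

\begin{proof}
Let $X$ be a minimal $h$-dependent set, and put $N=|X|$ and $w_j=\dim W_j$. Then $w_0=1$ and $w_h=N-1$. By (\ref{eqn-check}), $W_h$ contains no function whose support is a single point. Since $W_{j+1}=W_j+x_jW_j$, Lemma \ref{lem-vosper} gives $w_{j+1}\geq w_j+1$ for $0\leq j<h$. In particular, $N\geq h+2>r+1$.

Suppose that $w_{j+1}=w_j+1$ for some $j$ with $1\leq j\leq h-2$, and put $w=w_j$. Then $2\leq w<w+1\leq N-2$. We have
$$
W_{j+1}=W_j+x_jW_j=\sigma(W_j)+x_0\,\sigma(W_j).
$$
So Lemma \ref{lem-vosper} gives $W_j=fP_w(x_j)$ and $\sigma(W_j)=gP_w(x_0)$. Both spaces contain $1$, so $f$ and $g$ are nowhere zero. Computing each of $\sigma(W_j)$ and $W_{j+1}$ in two ways, we find
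$$
f^rP_w(x_{j+1})=gP_w(x_0),\qquad fP_{w+1}(x_j)=gP_{w+1}(x_0).
$$
By Lemma \ref{lem-grs}, both $x_j$ and $x_{j+1}=x_j^r$ are linear fractional transforms of $x_0$. The $N$ values of $x_j$ therefore satisfy an equation $y^r=(a_1y+a_2)/(a_3y+a_4)$. Such an equation has at most $r+1$ solutions, a contradiction.

Hence $w_{j+1}\geq w_j+2$ for $1\leq j\leq h-2$, and
$$
N-1=w_h\geq 1+1+2(h-2)+1=2h-1 .
$$
The upper bounds for $h=r$ and $h=r+1$ come from Lemmas \ref{lem-cosets} and \ref{lem-circles}.
\end{proof}

\begin{theorem}\label{thm-14}
We have $d(4,6)=14$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-binary} gives $d(4,6)\leq 14$. Suppose that $X$ is a minimal $6$-dependent set with $|X|\leq 13$. Then $|X|\geq 12$ by Theorem \ref{thm-2h}, and $\dim W_3\leq 6$ by Lemma \ref{lem-half}. So there are linearly independent polynomials
$$
f=f_0+f_1Y_2,\qquad g=g_0+g_1Y_2\qquad(f_i,g_i\in K[Y_0,Y_1]),
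$$
of degree at most one in each variable, with $f(x_0,x_1,x_2)=g(x_0,x_1,x_2)=0$ on $X$.

We use the following count. If $P(Y,Z)\neq 0$ has degree at most $s\leq 2$ in each variable, then $P(Y,Y^4)$ is a nonzero polynomial of degree at most $5s$. Hence each of $P(x_0,x_1)$ and $P(x_1,x_2)$ has at most $5s$ zeros in $X$.

The count shows that $f_1\neq 0$. It also shows that $f_0g_1-f_1g_0$, which vanishes on $X$, is the zero polynomial. Put $\varphi=\gcd(f_0,f_1)$ and $F=f/\varphi=F_0+F_1Y_2$. Since $F_0$ and $F_1$ are coprime, we get $g=\psi F$ for some $\psi\in K[Y_0,Y_1]$. The polynomials $\varphi$ and $\psi$ are linearly independent.

If $F$ does not involve $Y_0$, then $f=\varphi F$ has at most $5+5$ zeros in $X$, which is impossible. So $F$ involves $Y_0$, and then $\varphi$ and $\psi$ do not. It follows that they span $\langle 1,Y_1\rangle$. Therefore $F$ does not involve $Y_1$, and $F$ is a linear combination of $f$ and $g$. Thus
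$$
F_0(x_0)+F_1(x_0)x_2=0\quad\mbox{on }X .
$$
By coprimality, $F_1(x_0)$ is nowhere zero. As $x_2$ is not constant, $F_0$ and $F_1$ span $\langle 1,Y_0\rangle$. Hence $V_2=vV_0$ with $v=1/F_1(x_0)$, and $V_{i+2}=\sigma^i(v)V_i$ for all $i$.

It follows that $W_6$ is $V_0^3V_1^3$ multiplied by a nowhere-zero function. But $V_0^3V_1^3$ contains $x^e$ for $0\leq e\leq 15$, so it equals $K^X$. This contradicts the dependence of $X$.
\end{proof}

\section{The subfield code $\C_{(q+4)/4}^{(4)}$ and its $3$-designs}

We now return to $r=4$ and $q=4^h$.

\begin{theorem}\label{thm-quaternary}
The minimum distance $d$ of the $[4^h+1,\,4^h+1-2^h]$ code $\C_{(q+4)/4}^{(4)}$ has the following properties.
\begin{enumerate}
\item $d>4^k$ for every positive integer $k$ with $2k\left(\lfloor\log_{3/2}(2k)\rfloor+1\right)\leq h$. In particular,
$$
\log_2d\geq(1-o(1))\frac{h}{\log_{3/2}h}.
$$
\item $d\leq 2^{2h/3+1}$ for all $h$, and $d\leq 2^{h/2+1}$ for even $h$.
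\item $d\geq 2h$ for $h\geq 4$, and $d=3,4,5,8,10,14$ for $h=1,2,3,4,5,6$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-identify}, $d=d(4,h)$. The first part is Theorem \ref{thm-lower} with $\tau=3/2$ and $\ell=\lfloor\log_{3/2}(2k)\rfloor+1$.

In the third part, the values for $h\leq 3$ are those of \cite{GP,TWD}. The remaining claims follow from Theorems \ref{thm-2h} and \ref{thm-14}.

For the second part, write $h+1=3a+b$ with $b\in\{0,1,2\}$. Lemma \ref{lem-RM} gives $d\leq(b+1)4^{(h+1-b)/3}\leq 2\cdot 4^{h/3}$. The bound for even $h$ follows from Lemma \ref{lem-cosets} if $4$ divides $h$, and from Lemma \ref{lem-binary} if $h/2$ is odd and at least $3$. For $h=2$ it holds because $d=4$.
\end{proof}

It is proved in \cite[Section VI]{TWD} that, for each nonzero weight less than $q$ occurring in $\C_{(q+4)/4}^{(4)}$, the supports of the codewords of that weight form a $3$-design. Theorem \ref{thm-quaternary} thus also bounds the smallest block size among these designs.

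\begin{example}
For $h=4$ the parameters are $[257,241,8]$, in agreement with the example in \cite{TWD}.
\end{example}

\begin{example}
For $h=5$ and $h=6$ the parameters are $[1025,993,10]$ and $[4097,4033,14]$. The minimum weight codewords support a $3$-$(1025,10,\lambda)$ design and a $3$-$(4097,14,\lambda')$ design for some positive integers $\lambda$ and $\lambda'$.
\end{example}

\begin{example}
For $h=60$, taking $k=5$ gives $d>1024$, while \cite{DLP} gives $d\geq 63$. For $h=160$, taking $k=10$ gives $d>10^6$, while \cite{DLP} gives $d\geq 163$.
\end{example}

\section{Concluding remarks}

This paper establishes the following facts about the subfield codes $\C_{(q+4)/4}^{(4)}$ and the twisted tensor product codes that generalize them.
\begin{itemize}
\item For every fixed $r\geq 3$, the minimum distance satisfies $\log d(r,h)=h^{1-o(1)}$.
\item The Reed--Muller upper bound does not have the right exponent when $r$ divides $h$ and $h$ is large.
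\item The minimum distance is known exactly for $h\leq r+1$, and for $h\leq 6$ when $r=4$.
\end{itemize}

The natural goal is a bound $d(r,h)\geq\exp(c_rh)$ with $c_r>0$, and we have not proved it. The loss occurs in Theorem \ref{thm-lower}. Each block of $k$ factors $V_i$ reduces $\log(1/\rho)$ only by a constant factor, so about $\log k$ blocks are needed. A similar logarithm separates the bound of Alon, Linial and Meshulam \cite{ALM} from the additive basis conjecture. Yu \cite{Yu} recently removed that logarithm in characteristic three, but his argument concerns linear spaces, and we do not know how to apply it to an arbitrary set $X$. It would be interesting to decide whether $\log_2d(4,h)\sim h/2$ for even $h$.

\end{document}
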